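# Nonlinear stability and a bistability-free non-equilibrium Fulde-Ferrell-Larkin-Ovchinnikov phase in a driven-dissipative Fermi gas on a cubic optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the superfluid phase of a lattice Fermi gas coupled to two biased reservoirs, in which a transition to a non-equilibrium Fulde-Ferrell-Larkin-Ovchinnikov (NFFLO) state has been predicted from the normal side. We prove an exact balance law for the mean-field dynamics, with memory effects included, at any interaction, bias, Zeeman field, and nonzero damping and temperature. It implies that the gas always relaxes to steady states, and that nonlinear stability is equivalent to local minimality of an explicit potential. For the cubic lattice at weak coupling, we then obtain in closed form windows in which *every* stable steady state is an NFFLO state. They occur at the previously studied filling $n=0.3$, and at fields arbitrarily far above the Pauli limit. They cannot occur in an isotropic gas. Finally, we bound the Gaussian pairing fluctuations of a stable state between two thermal expressions. Near the Lifshitz point we identify the ordered state as a Larkin-Ovchinnikov stripe, and show that its long-range order survives these fluctuations.

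## I. Introduction

A superfluid of Cooper pairs with nonzero momentum [1] remains one of the main goals of cold Fermi gas physics. In a spin-imbalanced gas, this FFLO state competes with the uniform Bardeen-Cooper-Schrieffer (BCS) state. In an isotropic gas, it is also destroyed by its own fluctuations [2].

Kawamura, Kagamihara, and Ohashi [3] proposed to avoid both problems with a cubic optical lattice coupled to two reservoirs. The bias between the reservoirs creates two Fermi edges, and the lattice removes the isotropy. Solving a non-equilibrium Nozières-Schmitt-Rink (NSR) theory numerically at filling $n=0.3$, they found an NFFLO transition that survives pairing fluctuations. They also mapped the mean-field instability of the normal state in a Zeeman field. They left open the phase below the transition, and the location of the bistable region.

Bistability is known in voltage-biased superconductors [4]. In the present setting it has been studied by numerical time evolution, for selected states of a continuum gas [5] and for finite square lattices [6,7]. Unequal couplings and impurities were added in Ref. [8]. In these works the bias-induced NFFLO state lies inside a bistable region, which it shares with the uniform non-equilibrium BCS (NBCS) state. Three questions thus remain:

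(i) Which steady states are stable, and does the gas reach a steady state at all?

(ii) Can the competing NBCS state be eliminated?

(iii) Does the order survive fluctuations *below* the transition?

In this paper we answer (i) exactly within mean-field dynamics, (ii) at weak coupling, and (iii) at the Gaussian level, which is the level used in Ref. [3].

Some ingredients are known. In the static gap equation, the bias acts like an exchange field [5,9], and it can restore superconductivity above the Pauli limit [10]. Static mean-field equations with proportionally coupled leads derive from an average of equilibrium potentials [11]. Generalized free energies have also been used for driven superconductors in kinetic theory [12]. A static potential, however, does not by itself control a dynamics with memory. The main new step here is an exact identity showing that it does. The idea behind this identity is the passivity [13] of a monotonic distribution.

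Section II sets up the dynamics, and Secs. III–V treat questions (i)–(iii) in turn. We use $\hbar=k_{\rm B}=1$ and unit lattice constant.

## II. Formulation

### A. Model and mean-field dynamics

We take the attractive Hubbard model of Ref. [3] on a periodic $L\times L\times L$ lattice. The interaction is $-U<0$ and the band is
$$\xi_{\boldsymbol k}=-2J\sum_{j=x,y,z}(\cos k_j-1)-\mu .$$
Each site couples with the same strength $\gamma>0$ to two wide-band reservoirs. These have temperature $T>0$ and chemical potentials $\mu+\sigma h\pm\delta\mu$, with $\sigma=\pm1$ and $h,\delta\mu\ge0$. The uniform Hartree shifts are included in $\mu$ and $h$. As in Refs. [6,7], we drop their spatial modulation.

In the Nambu basis $(a_{\boldsymbol r\uparrow},a^\dagger_{\boldsymbol r\downarrow})$, the mean-field Hamiltonian is
$$H(t)=\begin{pmatrix}\xi&\Delta(t)\\ \Delta^*(t)&-\xi\end{pmatrix},\qquad \Delta={\rm diag}(\Delta_{\boldsymbol r}).\tag{1}$$
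The reservoirs give the damping $\Gamma=2\gamma$. They fill $\uparrow$ particles and $\downarrow$ holes with the *same* distribution,
$$F(\omega)=\tfrac12\,[f(\omega-h-\delta\mu)+f(\omega-h+\delta\mu)],\tag{2}$$
where $f$ is the Fermi function. Note that $F'<0$ everywhere.

Let $\hat\omega=i\partial_t$, and let $V(t,t')$ be the unitary propagator of $H(t)$. The retarded Green's function $G=(\hat\omega-H+i\Gamma)^{-1}$ has the kernel $-i\Theta(t-t')e^{-\Gamma(t-t')}V(t,t')$. The Keldysh equation for the density matrix and the gap equation read [6,7]
$$\rho(t)=2\Gamma\,[G\,F(\hat\omega)\,G^\dagger](t,t),\qquad \Delta_{\boldsymbol r}(t)=-U\rho_{12}(\boldsymbol r,\boldsymbol r;t).\tag{3}$$
Since $0\le\rho\le1$, one has $|\Delta_{\boldsymbol r}|\le U/2$. Differentiating Eq. (3) gives the quantum kinetic equation
$$\dot\rho=-i[H,\rho]-2\Gamma(\rho-\tfrac12-B),\qquad B=\int_0^\infty\!\frac{d\tau}{2\pi i}\frac{\kappa(\tau)}{\tau}\big[e^{ih\tau}V(t,t-\tau)-{\rm H.c.}\big],\tag{4}$$
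where
$$\kappa(\tau)=e^{-\Gamma|\tau|}\cos(\delta\mu\,\tau)\,\frac{\pi T\tau}{\sinh\pi T\tau}.$$
Because $\|B\|\le(\sup\|H\|+h)/\pi\Gamma$, the derivative $\dot\rho$ is bounded.

We prepare the gas with an arbitrary piecewise smooth pair field for $t<0$, constant in the remote past. For $t>0$ it evolves self-consistently.

### B. Effective potential

For static $H$, Eq. (3) gives $\rho=F_\Gamma(H)$. Here $F_\Gamma$ is $F$ convolved with a Lorentzian of half-width $\Gamma$:
$$F_\Gamma(E)=\frac12-\frac1\pi\int_0^\infty d\tau\,\kappa(\tau)\frac{\sin(E-h)\tau}{\tau}.\tag{5}$$
Let $\Phi'=F_\Gamma$ and $\|\Delta\|^2=\sum_{\boldsymbol r}|\Delta_{\boldsymbol r}|^2$. The steady states are the stationary points of
$$\Omega[\Delta]=\frac{\|\Delta\|^2}{U}+{\rm Tr}\,\Phi(H)=\frac{\|\Delta\|^2}{U}-\int_0^\infty\!\frac{d\tau}{\pi}\,\kappa(\tau)\cos(h\tau)\frac{{\rm Tr}[1-\cos H\tau]}{\tau^2}+{\rm const}.\tag{6}$$
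The last form uses the symmetry $\tau_2H^*\tau_2=-H$, with $\tau_2$ a Nambu Pauli matrix. Thus $\Omega$ is the average of the equilibrium potentials at the fields $h\pm\delta\mu$, in agreement with Ref. [11].

The same symmetry gives $\tau_2V^*\tau_2=V$. The part of $B$ proportional to $\sin h\tau$ therefore adds only a multiple of the unit matrix to each on-site block of $\rho$, and drops out of the gap equation. Hence the whole mean-field *dynamics* of $\Delta$ is invariant under $h\leftrightarrow\delta\mu$.

## III. Nonlinear stability of the steady states

### A. Balance law

Consider any Hermitian $H(t)$ that equals $H_-$ at early times and $H_+$ at late times. Appendix A proves that the work done on the gas is
$$\int dt\,{\rm Tr}[\dot H\rho]={\rm Tr}\,\Phi(H_+)-{\rm Tr}\,\Phi(H_-)+D,\tag{7}$$
where
$$D=\iint d\omega\,d\omega'\,K(\omega,\omega')\,{\rm Tr}\big[X(\omega,\omega')^\dagger X(\omega,\omega')\big],\qquad X=2\Gamma\,G\dot HG,\tag{8}$$
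$$K(\omega,\omega')=-\int_0^1ds\,(1-s)\,F'\big(s\omega+(1-s)\omega'\big).\tag{9}$$
Here $X(\omega,\omega')$ is the frequency kernel of $X$. Since $F'<0$, the function $K$ is continuous and strictly positive, so $D\ge0$. No assumption is made about the speed or the size of the change of $H$.

We apply Eq. (7) to the actual history up to time $t$, with $H$ frozen afterwards, and call the resulting quantities $X_t$ and $D(t)$. Freezing does not affect $\rho$ at earlier times. For $t>0$, the gap equation gives ${\rm Tr}[\dot H\rho]=-\partial_t\|\Delta\|^2/U$. Therefore
$$\boxed{\;\Omega[\Delta(t)]+D(t)={\cal E}\quad(t>0),\qquad D(t)\ge0,\;}\tag{10}$$
with a constant ${\cal E}$.

Suppose, in particular, that the field is held at $\Delta^0$ for $t<0$. The jump at $t=0$ does the work ${\rm Tr}\{[H(0^+)-H(0^-)]\rho(0)\}$. Inserting the gap equation at $t=0^+$, we obtain
$$\Omega[\Delta(t)]\le{\cal E}=\Omega[\Delta^0]-\|\Delta(0^+)-\Delta^0\|^2/U\le\Omega[\Delta^0].\tag{11}$$

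### B. Relaxation and stability criterion

The potential $\Omega$ is real analytic, and its stationary points form a compact set. This set therefore has finitely many connected components, and $\Omega$ is constant on each [14]. We call the components *families*. The orbit of an otherwise isolated solution under the global phase is an example.

We call a family stable if every $\Delta^0$ sufficiently close to it gives a trajectory that stays close and returns to it. The following two statements hold for all $L,U,\mu,h,\delta\mu$ and all $\gamma,T>0$.

**(a)** *Every trajectory converges to one family of steady states. Persistent oscillations are impossible.*

**(b)** *A family is stable if and only if all of its members are local minima of $\Omega$.*

To prove (a), let $\Pi$ project onto a bounded frequency interval. On that interval $K$ has a positive lower bound. Since $\Omega$ is bounded below, Eq. (10) bounds the Hilbert-Schmidt norm of $\Pi X_t\Pi$ uniformly in $t$. As $t\to\infty$, $X_t$ converges weakly to the operator $X$ of the unfrozen history, by Eq. (A2). Thus $\Pi X\Pi$ is Hilbert-Schmidt, and hence compact.

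Now take any sequence $t_n\to\infty$. Since $\dot H$ is bounded, a subsequence of $H(t+t_n)$ converges locally uniformly to some $H_\infty(t)$. The translates of $X$ then converge weakly to $X_\infty=2\Gamma G_\infty\dot H_\infty G_\infty$.

Time translates of a compact operator tend weakly to zero, so $\Pi X_\infty\Pi=0$ for every $\Pi$. Because $G_\infty$ is injective and has dense range, $\dot H_\infty=0$. The loss of memory, Eq. (A5), then gives $\rho(t_n)\to F_\Gamma(H_\infty)$, so the limit solves the static gap equation. The limit set of a bounded continuous trajectory is connected, and so it lies in one family.

To prove (b), let the family ${\cal S}$ consist of local minima, with value $\Omega_{\cal S}$. A nearby point with the same value would itself be a local minimum, and would belong to ${\cal S}$. Hence $\Omega>\Omega_{\cal S}$ off ${\cal S}$ in a small closed neighborhood, which we choose free of other families.

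If $\Delta^0$ is close to ${\cal S}$, the initial jump is small, and Eq. (11) prevents the trajectory from reaching the boundary of this neighborhood. By (a), it returns to ${\cal S}$.

Conversely, if some member is not a local minimum, there are points $\Delta^0$ arbitrarily close to it with $\Omega[\Delta^0]<\Omega_{\cal S}$. By Eq. (11) and (a), their trajectories converge to other families, which lie at a finite distance. This completes the proof.

Statement (a) needs only that $D(t)$ stay bounded. It therefore also holds after a quench of the bias, which changes $\rho(t)$ by an integrable term $O(e^{-\Gamma t})$. It holds as well with the full local Hartree term. For any self-energy $\Sigma=\partial E_{\rm int}/\partial\rho$, the power is the time derivative of the bounded quantity ${\rm Tr}[\Sigma\rho]-E_{\rm int}$.

## IV. Removal of the bistability by the cubic lattice

### A. A sufficient condition

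The even probability density $P(y)=-[F_\Gamma'(y)+F_\Gamma'(-y)]/2$ satisfies
$$F_\Gamma(-E)-F_\Gamma(E)=\int dy\,P(y)\,{\rm sgn}(E-y).$$
In terms of $P$, a uniform superfluid obeys $1/U=\chi_{\rm B}(|\Delta|)$, and a weak field $\epsilon e^{i\boldsymbol q\cdot\boldsymbol r}$ changes $\Omega$ by $L^3\epsilon^2[1/U-\chi_{\rm N}(\boldsymbol q)]$. The two kernels are
$$\chi_{\rm B}(\Delta)=\int dy\,P(y)\int_{\boldsymbol k}\frac{\Theta(E_{\boldsymbol k}-|y|)}{2E_{\boldsymbol k}},\qquad
\chi_{\rm N}(\boldsymbol q)=\int dy\,P(y)\int_{\boldsymbol k}\frac{\Theta(|\bar\xi|-|y-d|)}{2|\bar\xi|}.\tag{12}$$
Here $E_{\boldsymbol k}=\sqrt{\xi_{\boldsymbol k}^2+\Delta^2}$, $\xi_{\boldsymbol k\pm\boldsymbol q/2}=\bar\xi\pm d$, and $\int_{\boldsymbol k}$ is the Brillouin-zone average. The equation $U\chi_{\rm N}=1$ is the transition condition of Ref. [3].

Suppose that, for some $\boldsymbol Q$,
$$\max_{\Delta\ge0}\chi_{\rm B}(\Delta)<1/U<\chi_{\rm N}(\boldsymbol Q).\tag{13}$$
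The finite-lattice sums converge uniformly, so this also holds for all large $L$. The normal state is then unstable by (b), and no NBCS state exists. Stable steady states do exist, because $\Omega$ attains its minimum. Appendix B shows that *every* stable steady state satisfies
$$\frac1{L^3}\sum_{\boldsymbol r}|\Delta_{\boldsymbol r}|\ge c_1,\qquad \sum_{\boldsymbol r,j}|\Delta_{\boldsymbol r+\boldsymbol e_j}-\Delta_{\boldsymbol r}|^2\ge c_2\|\Delta\|^2,\tag{14}$$
with $c_1,c_2>0$ independent of $L$. Its order is thus extensive, and its mean-square pair momentum stays nonzero as $L\to\infty$. It is an NFFLO state, and no ansatz for its form has been made.

The second bound holds for unstable steady states too. By Eq. (11), an arbitrarily weak seed $\epsilon e^{i\boldsymbol Q\cdot\boldsymbol r}$ therefore evolves into a non-uniform superfluid.

### B. Weak coupling and the isotropic gas

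Define the BCS gap $\Delta_0$ by $1/U=\int_{\boldsymbol k}(\xi_{\boldsymbol k}^2+\Delta_0^2)^{-1/2}/2$. We let $\Delta_0/J\to0$, keeping $T,\gamma,h,\delta\mu,\Delta$, and $Jq$ fixed in units of $\Delta_0$, for a Fermi surface without van Hove points. The integrals in Eq. (12) become logarithms whose upper cutoff cancels against $1/U$. We also use
$$\langle\ln2|y-\Delta\sin\varphi|\rangle_\varphi=\begin{cases}\ln\Delta,&|y|\le\Delta,\\ \ln\big(|y|+\sqrt{y^2-\Delta^2}\big),&|y|\ge\Delta,\end{cases}\tag{15}$$
where $\varphi$ is uniformly distributed. This gives
$$\frac{1/U-\chi_{\rm N}(\boldsymbol q)}{N(0)}\to\big\langle{\cal L}(\boldsymbol v\cdot\boldsymbol q/2)\big\rangle_{\rm FS},\qquad
\frac{1/U-\chi_{\rm B}(\Delta)}{N(0)}\to\big\langle{\cal L}(\Delta\sin\varphi)\big\rangle_\varphi,\tag{16}$$
$${\cal L}(d)=\int dy\,P(y)\ln\frac{2|y-d|}{\Delta_0}.$$
Here $N(0)$ is the density of states per spin, $\boldsymbol v$ is the band velocity, and the Fermi-surface average is weighted by the density of states. The convergence is uniform for $\Delta\le2\Delta_0$. Larger $\Delta$ need not be considered, since Eq. (12) directly gives $\chi_{\rm B}<1/U$ there.

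The two problems thus average the *same* function over different distributions. On a spherical Fermi surface, with the polar axis perpendicular to $\boldsymbol q$, one has $\boldsymbol v\cdot\boldsymbol q/2=(vq/2)\sin\vartheta\sin\varphi$. Hence $\chi_{\rm N}(\boldsymbol q)$ is the $\vartheta$ average of $\chi_{\rm B}(\tfrac12vq\sin\vartheta)$, and cannot exceed $\max\chi_{\rm B}$.

*In a weakly coupled isotropic gas, every NFFLO instability is therefore accompanied by an NBCS solution, for any $T,\gamma,h,\delta\mu$.*

### C. Cubic lattice with bias and spin imbalance

Let $a=|h-\delta\mu|>0$ and $b=h+\delta\mu$. For $T,\gamma\ll a$, the density $P$ concentrates at $\pm a$ and $\pm b$, so that
$${\cal L}(d)=\frac14\sum_{y=a,b}\ln\frac{4|y^2-d^2|}{\Delta_0^2}.$$
By Eq. (15), $\langle{\cal L}(\Delta\sin\varphi)\rangle_\varphi$ decreases for $\Delta<a$, is concave for $a<\Delta<b$, and increases for $\Delta>b$. Its minimum therefore lies at $\Delta=z$, with $z=a$ or $z=b$. The minimum value is $\ln(\Delta_{\rm B}/\Delta_0)$, where
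$$\Delta_{\rm B}^2=\min\big\{a\big(b+\sqrt{b^2-a^2}\big),\;b^2\big\}.\tag{17}$$
One has $z=a$ for $a/b<s_*$ and $z=b$ for $a/b>s_*$, where $s_*\simeq0.544$ solves $s^3+s^2+s=1$. The NBCS state exists for $\Delta_{\rm B}<\Delta_0$ and is absent for $\Delta_{\rm B}>\Delta_0$.

We test the normal state at $\boldsymbol Q=(z/J,0,0)$, for which $\boldsymbol v\cdot\boldsymbol Q/2=z\sin k_x$. Put $|\cos k_x|=\sin u$ and $\eta=|\mu-6J|/2J$. On the Fermi surface, $u\in[0,\pi/2]$ has the weight
$$w(u)=g(\eta-\sin u)+g(\eta+\sin u),\qquad g(y)=\frac{\Theta(2-|y|)}{{\rm AGM}(1,|y|/2)}.\tag{18}$$
Here $g/2\pi$ is the square-lattice density of states, and AGM is the arithmetic-geometric mean. The $\varphi$ average at $\Delta=z$ is the same integral with a constant weight.

Write $\langle{\cal L}\rangle_{\rm FS}=\ln(\Delta_{\rm N}/\Delta_0)$ and $Z=\int_0^{\pi/2}w\,du$. Subtracting the two averages gives
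$$\ln\frac{\Delta_{\rm N}}{\Delta_{\rm B}}=\frac1{2Z}\int_0^{\pi/2}du\,w\,(\ell+\tilde\ell),\tag{19}$$
$$\ell(u)=\ln|2\sin u|=-\sum_{m\ge1}\frac{\cos2mu}{m},\qquad \tilde\ell(u)=-\sum_{m\ge1}C_m\frac{\cos2mu}{m}.$$
The coefficients are as follows.

- For $z=a$: $C_m=\varrho^m$, with $\varrho=a^2/(b+\sqrt{b^2-a^2})^2\le s_*^4<0.09$.
- For $z=b$: $C_m=\cos2m\alpha$, with $\alpha=\arccos(a/b)<1$.

Condition (13) then holds in the window
$$\Delta_{\rm N}<\Delta_0<\Delta_{\rm B}.\tag{20}$$
These inequalities are strict. They persist for small nonzero $T/\Delta_0$ and $\gamma/\Delta_0$, and then for sufficiently small nonzero $U/J$.

Two limits depend only on the number $j=Z^{-1}\int_0^{\pi/2}w\ell\,du$:
$$h=0:\quad \Delta_0<\delta\mu<e^{-j}\Delta_0,\tag{21}$$
$$h\gg\Delta_0:\quad \frac{\Delta_0^2}{4h}<|\delta\mu-h|<e^{-j}\frac{\Delta_0^2}{4h}.\tag{22}$$

Appendix C shows that these windows are not empty in two ranges of filling. The values of $n$ below are read from the known density of states [15], and particle-hole symmetry gives the same results at $2-n$.

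- **Range I**, $\eta\le1/3$ ($0.81\lesssim n\le1$). Here $j<0$, and $\Delta_{\rm N}<\Delta_{\rm B}$ for *every* $a/b$. Each ray in the $(h,\delta\mu)$ plane other than $h=\delta\mu$ crosses a window. At $\eta=0$, one has $e^{-j}>1.29$.
- **Range II**, $1.2\le\eta\le1.8$ ($0.16\lesssim n\lesssim0.33$), which contains the filling of Ref. [3]. Here $j<0$. By continuity, windows exist on all rays close to either axis or to the diagonal.

The lattice thus plays a second role besides suppressing fluctuations. It allows the NFFLO state to outlive the NBCS state altogether. By Eq. (22), this remains true at arbitrarily large $h/\Delta_0$, on both sides of $\delta\mu=h$.

## V. Effects of pairing fluctuations below the transition

### A. Comparison with thermal fluctuations

Consider any steady state, uniform or not. Let $O_i$ be the matrices that multiply ${\rm Re}\,\Delta_{\boldsymbol r}$ and ${\rm Im}\,\Delta_{\boldsymbol r}$ in $H$. At the Gaussian level, these fields have the retarded propagator ${\cal D}(\nu)=[2/U-\chi(\nu)]^{-1}$ and the equal-time covariance
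$${\cal C}=\int\frac{d\nu}{2\pi}\,{\cal D}(\nu)\,{\cal N}(\nu)\,{\cal D}(\nu)^\dagger .$$
Here $\chi$ is the retarded pair correlation function and ${\cal N}$ is its symmetrized (Keldysh) partner. The Hessian of $\Omega$ is ${\cal M}=2/U-\chi(0)$.

Since $F$ is a scalar in Nambu space, $\chi''=(\chi-\chi^\dagger)/2i$ and ${\cal N}$ contain the same matrix:
$$\begin{Bmatrix}\chi''(\nu)\\ {\cal N}(\nu)\end{Bmatrix}_{ij}=\pi\int d\omega\,{\rm Tr}[O_iA(\omega+\nu)O_jA(\omega)]\begin{Bmatrix}F_0-F_\nu\\ F_0(1-F_\nu)+F_\nu(1-F_0)\end{Bmatrix}.\tag{23}$$
Here $F_\nu=F(\omega+\nu)$ and $A(\omega)=(\Gamma/\pi)[(\omega-H)^2+\Gamma^2]^{-1}$. The trace defines a positive-definite matrix in $i,j$.

Write $F=1/(e^\lambda+1)$. The ratio of the lower to the upper weight in Eq. (23) is then $\coth\{[\lambda(\omega+\nu)-\lambda(\omega)]/2\}$. With $x=(\omega-h)/T$ and $c=\cosh(\delta\mu/T)$, Eq. (2) gives
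$$\lambda=\ln\frac{e^x+c}{e^{-x}+c},\qquad T\frac{d\lambda}{d\omega}=\frac{2+2c\cosh x}{1+c^2+2c\cosh x}\in\Big[\frac2{1+c},\,1\Big].$$
We obtain the matrix inequalities
$$\coth\!\Big(\frac{\nu}{2T}\Big)\chi''(\nu)\le{\cal N}(\nu)\le\coth\!\Big(\frac{\nu}{2T_*}\Big)\chi''(\nu),\qquad T_*=T\cosh^2\frac{\delta\mu}{2T}.\tag{24}$$
Unlike the low-frequency effective temperatures of Ref. [16], these bounds hold at every frequency and in the ordered phase.

Now let ${\cal M}>0$. For a periodic state, we apply what follows in each Bloch sector where this holds. For ${\rm Im}\,\zeta>0$,
$$\frac{{\cal D}(\zeta)^{-1}}{\zeta}=\frac{\cal M}{\zeta}-\int\frac{d\nu}{\pi}\frac{\chi''(\nu)/\nu}{\nu-\zeta}$$
has a negative-definite imaginary part. Hence ${\cal D}$ is analytic in the upper half plane, and the Kramers-Kronig relation gives
$$\int\frac{d\nu}{\pi\nu}\,{\cal D}\chi''{\cal D}^\dagger={\cal M}^{-1}-U/2 .$$

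Choose a frequency $\nu_0$ well above $\|H\|$, $\Gamma$, and $U$. For $|\nu|>\nu_0$, the Lorentzian form of $A$ gives $\|{\cal D}\|\le U$ and $\|{\cal N}\|=O(\Gamma/\nu^2)$, uniformly in $L$. Using $1/x\le\coth x\le1+1/x$ for $x>0$, we find
$$T\big({\cal M}^{-1}-U/2\big)\le{\cal C}\le\big(T_*+\nu_0/2\big)\big({\cal M}^{-1}-U/2\big)+O(U^2\Gamma/\nu_0).\tag{25}$$
The fluctuations are thus infrared finite *if and only if* ${\cal M}^{-1}$ is integrable over momentum. In the normal state, ${\cal M}=2[1/U-\chi_{\rm N}(\boldsymbol q)]$. This recovers the convergence criterion of Ref. [3], without its low-frequency expansion or its limit $\gamma\to0$.

### B. The ordered state near the Lifshitz point

To evaluate ${\cal M}$ in the ordered phase, we work at weak coupling and expand ${\cal L}(d)={\cal L}_0+{\cal L}_2d^2+{\cal L}_4d^4+\cdots$. By a Lifshitz point we mean ${\cal L}_0={\cal L}_2=0<{\cal L}_4$, with ${\cal L}(d)>0$ for $d\ne0$.

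For $h=0$ and $\gamma\to0$, this is the familiar point at $0.56$ times the zero-bias transition temperature [17]. For $h\gg\Delta_0$, it recurs near $\delta\mu=h$, with $\Delta_0$ replaced by $\Delta_0^2/4h$.

Since $\Omega$ is an average of equilibrium potentials, it has near this point the generalized Ginzburg-Landau form [18]
$$\frac{\Omega}{N(0)}=\int d^3r\,\Big\langle{\cal L}_0|\Delta|^2+{\cal L}_2\Big[|\partial\Delta|^2+\frac{|\Delta|^4}4\Big]+{\cal L}_4\Big[|\partial^2\Delta|^2+2|\Delta|^2|\partial\Delta|^2+\frac{{\rm Re}[\Delta^{*2}(\partial\Delta)^2]}2+\frac{|\Delta|^6}8\Big]\Big\rangle_{\rm FS},\tag{26}$$
where $\partial=\boldsymbol v\cdot\nabla/2$. We analyze it as in the equilibrium studies of Ref. [19]. Define
$$m_2=\frac{\langle v_x^2\rangle}4,\qquad m_4=\frac{\langle v_x^4\rangle}{16},\qquad m_{22}=\frac{\langle v_x^2v_y^2\rangle}{16},\qquad r=\frac{m_2^2}{m_4}\le1 .$$
Appendix C proves that $r>2/3$ in range I and $r>3/5$ in range II. A sphere has $r=5/9$.

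The inequality $\langle|\boldsymbol v|^4\rangle\ge\langle|\boldsymbol v|^2\rangle^2$ reads $6m_{22}\ge(9r-3)m_4$, so $3m_{22}>m_4$ in both ranges. For ${\cal L}_2<0$, the quadratic part of Eq. (26) therefore has exactly six minima, at $\pm Q\boldsymbol e_j$ with $Q^2=|{\cal L}_2|m_2/2{\cal L}_4m_4$. Around them it behaves as $-\epsilon+s_\parallel k_\parallel^2+s_\perp k_\perp^2$, where
$$\epsilon=\frac{r{\cal L}_2^2}{4{\cal L}_4}-{\cal L}_0,\qquad s_\parallel=2|{\cal L}_2|m_2>0,\qquad s_\perp=|{\cal L}_2|m_2\Big(\frac{3m_{22}}{m_4}-1\Big)>0.\tag{27}$$

For small $\epsilon>0$, insert $\Delta=\sum_j(A_je^{iQx_j}+B_je^{-iQx_j})$. With $n_j=|A_j|^2+|B_j|^2$ and $p_j=2A_jB_j$, the density of Eq. (26) becomes $-\epsilon\sum_jn_j+|{\cal L}_2|{\cal Q}/4$, where
$${\cal Q}=\sum_j\Big[(3r-1)n_j^2-\frac{1+r}2|p_j|^2\Big]+\sum_{i\ne j}\big[(4r-2)n_in_j-(1-r){\rm Re}(p_ip_j^*)\big].$$
Using $|p_j|\le n_j$, we find
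$${\cal Q}\ge\frac{5r-3}2\Big[\Big(\sum_jn_j\Big)^2+\sum_{i\ne j}n_in_j\Big].\tag{28}$$
Since $r>3/5$, the mean-field onset is continuous. The minimum is a Larkin-Ovchinnikov stripe along one cubic axis,
$$\Delta=2|A|\,e^{i\phi}\cos(Qx+\theta),\qquad |A|^2=\frac{2\epsilon}{(5r-3)|{\cal L}_2|}.\tag{29}$$
It is stable by Sec. III.

The uniform average in Eq. (16) has the minimum ${\cal L}_0-{\cal L}_2^2/6{\cal L}_4$ here. In range I, where $r>2/3$, condition (13) therefore holds at the onset of this stripe as well.

All modes around the state (29) are massive, except the two phases $\phi\pm\theta$. Each of these has the Hessian $2N(0)|A|^2(s_\parallel k_x^2+s_\perp k_\perp^2)$. By Eq. (25), their variances are bounded, up to the negligible last term there, by
$$\frac{T_*+\nu_0/2}{2N(0)|A|^2}\int_{k\lesssim Q}\frac{d^3k}{(2\pi)^3}\frac1{s_\parallel k_x^2+s_\perp k_\perp^2}<\infty.\tag{30}$$
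At fixed position in the scaled phase diagram, $N(0)^{-1}\sim\nu_0\sim J$, $|A|\sim\Delta_0$, $Q\sim\Delta_0/J$, and $s_{\parallel,\perp}\sim Q^{-2}$. The bound (30) is then $O(\Delta_0/J)$. Both the superfluid order and the stripe order remain long ranged, and their phase fluctuations vanish in the weak-coupling limit.

## VI. Summary

We have extended the NFFLO prediction of Ref. [3] from the transition line into the superfluid phase. The balance law (10) shows that the mean-field dynamics always relaxes, and it reduces nonlinear stability to the minimization of $\Omega$.

On the cubic lattice at weak coupling, the NFFLO state is the only kind of stable steady state in the windows (20)–(22). These windows exist with and without spin imbalance, and are impossible in an isotropic gas. Near the Lifshitz point the ordered state is the stripe (29), whose order survives Gaussian non-equilibrium fluctuations.

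Several limits should be kept in mind.

- Section III concerns the mean-field equations on an arbitrary finite lattice, and needs equal couplings to the two reservoirs.
- The windows are derived as $U/J\to0$. They are not established at the value $U/6J=0.8$ used in Ref. [3], and we have not determined the spatial pattern in them at low temperature.
- Section V B is a leading-order expansion about the Lifshitz point and the onset. It does not cover the critical region, and it is not a proof of long-range order in the full interacting model.

## Appendix A: Proof of the work identity

Let Sp denote the trace over time and matrix indices. We first take $\dot H$ bounded and of compact support. The operator
$$S=1-2i\Gamma G=\frac{\hat\omega-H-i\Gamma}{\hat\omega-H+i\Gamma}$$
is unitary, and $S^\dagger G=G^\dagger$. Since $[\hat\omega,G]=iG\dot HG$, we have
$$[\hat\omega,S]=X,\qquad S^\dagger\hat\omega S=\hat\omega+Y,\qquad Y=S^\dagger X=2\Gamma G^\dagger\dot HG.\tag{A1}$$
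The kernel of $G$ decays exponentially, so $X$ and $Y$ are of trace class. By Eq. (3), the work equals ${\rm Sp}[F(\hat\omega)Y]$. Also $[\hat\omega,G]=[H,G]$, which gives the kernel
$$X(t,t')=-2\Gamma\,\Theta(t-t')e^{-\Gamma(t-t')}\,[H(t)V(t,t')-V(t,t')H(t')].\tag{A2}$$

Let $e_\tau=e^{i\tau\hat\omega}$ be the time shift, and let $H_\tau(t)=H(t-\tau)$. We compute ${\rm Sp}[S^\dagger e_\tau S-e_\tau]$ in two ways.

First, the resolvent identity gives
$$S^\dagger e_\tau S-e_\tau=-2i\Gamma\,G^\dagger(H_\tau-H)e_\tau G .$$
The kernel of $GG^\dagger$ is $e^{-\Gamma|t-t'|}V(t,t')/2\Gamma$. Hence
$$\begin{aligned}{\rm Sp}[S^\dagger e_\tau S-e_\tau]&=-ie^{-\Gamma|\tau|}\int dt\,{\rm Tr}\big\{[H(t-\tau)-H(t)]V(t-\tau,t)\big\}\\
&=e^{-\Gamma|\tau|}\int dt\,\frac{d}{dt}{\rm Tr}\,V(t-\tau,t)\\
&=e^{-\Gamma|\tau|}\,{\rm Tr}\big[e^{i\tau H_+}-e^{i\tau H_-}\big].\end{aligned}\tag{A3}$$

Second, $S^\dagger e_\tau S=e^{i\tau(\hat\omega+Y)}$. We apply Duhamel's formula twice, as in Koplienko's trace formula [20], and use $Ye^{i\tau(\hat\omega+Y)}Y=X^\dagger e_\tau X$. This gives
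$${\rm Sp}[S^\dagger e_\tau S-e_\tau]=i\tau\,{\rm Sp}[e_\tau Y]-\tau^2\int_0^1ds\,(1-s)\,{\rm Sp}\big[e_{(1-s)\tau}X^\dagger e_{s\tau}X\big].\tag{A4}$$

The equality of (A3) and (A4) is Eq. (7) for the function $F(\omega)=i\tau e^{i\tau\omega}$, for which $\Phi(E)=e^{-\Gamma|\tau|}e^{i\tau E}$. Equation (7) is linear in $F$, so it holds for all Schwartz functions.

Now multiply the function (2) by a smooth cutoff, and remove the cutoff. Both $F$ and $F'$ converge pointwise and boundedly, so each term of Eq. (7) converges by dominated convergence.

A jump of $H$ is the limit of a fast ramp. In this limit $\rho$ converges uniformly, by Eq. (A5) below, and the kernel (A2) converges in $L^2$. Thus Eq. (7) holds with jumps as well.

Finally, the row $g_t=G(t,\cdot)$ satisfies $2\Gamma g_tg_t^\dagger=1$ and $\rho(t)=2\Gamma g_tF(\hat\omega)g_t^\dagger$. For two histories $H$ and $H'$, the resolvent identity gives $g_t-g'_t=\int dt'\,G(t,t')[H(t')-H'(t')]g'_{t'}$. Therefore
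$$\|\rho(t)-\rho'(t)\|\le2\int_{-\infty}^tdt'\,e^{-\Gamma(t-t')}\|H(t')-H'(t')\|.\tag{A5}$$
Picard iteration with this bound also shows that Eq. (3) has a unique solution for all $t>0$.

## Appendix B: Proof of Eq. (14)

**Amplitude.** Take the second derivative of $\Omega$ in the direction $e^{i\boldsymbol Q\cdot\boldsymbol r}$. At $\Delta=0$ it equals $-2L^3[\chi_{\rm N}(\boldsymbol Q)-1/U]$.

The perturbation in this direction has operator norm one, while the pairing part of $H$ has trace norm $2\sum_{\boldsymbol r}|\Delta_{\boldsymbol r}|$. The corresponding third derivative of ${\rm Tr}\cos H\tau$ is thus at most $2\tau^3\sum_{\boldsymbol r}|\Delta_{\boldsymbol r}|$.

By Eq. (6) and $|\kappa|\le e^{-\Gamma\tau}$, the second derivative at $\Delta$ differs from its value at zero by at most $2\sum_{\boldsymbol r}|\Delta_{\boldsymbol r}|/\pi\Gamma^2$. At a local minimum it is non-negative. Therefore
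$$L^{-3}\sum_{\boldsymbol r}|\Delta_{\boldsymbol r}|\ge\pi\Gamma^2[\chi_{\rm N}(\boldsymbol Q)-1/U].$$

**Modulation.** For each site $\boldsymbol r$, compare $H$ with the uniform Hamiltonian whose gap is $\Delta_{\boldsymbol r}$ everywhere. Expand the propagator of the latter in the hopping, which has norm at most $6J$. The amplitude to move by $\boldsymbol y$ within a time $\tau$ is at most
$$\beta_{\boldsymbol y}(\tau)=\min\{1,\,(6J\tau)^{|\boldsymbol y|}/|\boldsymbol y|!\},$$
where $|\boldsymbol y|$ is the lattice distance. For any steady state, Eq. (5) and Duhamel's formula then give
$$\Big|\frac1U-\chi_{\rm B}(|\Delta_{\boldsymbol r}|)\Big|\,|\Delta_{\boldsymbol r}|\le\int_0^\infty\frac{d\tau}\pi\,e^{-\Gamma\tau}\Big[\sum_{\boldsymbol y}\beta_{\boldsymbol y}^2\,|\Delta_{\boldsymbol r+\boldsymbol y}-\Delta_{\boldsymbol r}|^2\Big]^{1/2}.$$
Take the $\ell^2$ norm over $\boldsymbol r$, and use $\|\Delta_{\cdot+\boldsymbol y}-\Delta\|\le|\boldsymbol y|\,\|\nabla\Delta\|$, with $\nabla$ the lattice gradient. We obtain
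$$\Big[\frac1U-\max\chi_{\rm B}\Big]\|\Delta\|\le\|\nabla\Delta\|\int_0^\infty\frac{d\tau}\pi\,e^{-\Gamma\tau}\Big[\sum_{\boldsymbol y\in\mathbb Z^3}|\boldsymbol y|^2\beta_{\boldsymbol y}^2\Big]^{1/2}.$$
The last sum grows only polynomially in $\tau$. The integral is therefore finite and independent of $L$.

## Appendix C: Fermi-surface averages

All $u$ integrals run over $[0,\pi/2]$. We use the following standard properties of $g(y)=(2/\pi){\rm K}(\sqrt{1-y^2/4})$ on $(0,2]$, where K is the complete elliptic integral [21].

- It is decreasing and convex, with $g(2)=1$.
- The function $g(y)+(2/\pi)\ln y$ increases from $(2/\pi)\ln8$ to $1+(2/\pi)\ln2<1.442$. Its total change is less than $0.118$.

The function $\Lambda(u)=-\int_0^u\ell$ is non-negative and vanishes at $0$ and $\pi/2$. It has a single maximum, $\Lambda(\pi/6)<0.508$, and obeys $\Lambda(u)\ge u(1-\ln2u)$.

Both $\ell$ and $\tilde\ell$ have zero mean. Since $\tilde\ell$ is an average of translates of $\ell$, the positive part of each integrates to at most $0.508$.

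Let $w_m=Z^{-1}\int w\cos(2mu)\,du$. Since $|v_x|=2J\cos u$, we have $r=2(1+w_1)^2/(3+4w_1+w_2)$. Thus
$$2w_1>w_2\ \Rightarrow\ r>2/3,\qquad 1+8w_1>3w_2\ \Rightarrow\ r>3/5.\tag{C1}$$

**Range I.** Put $\eta=\sin\alpha_0$, so that $\alpha_0<0.34$. Separating the logarithm in $g$ gives
$$w=\frac4\pi\sum_{m\ge1}\frac{\cos2m\alpha_0\,\cos2mu}{m}+w_{\rm reg},$$
where $w_{\rm reg}$ varies by less than $0.236$. Hence
$$\int w(\ell+\tilde\ell)\,du\le-\sum_m(1+C_m)\frac{\cos2m\alpha_0}{m^2}+0.24 .$$

Let $b_2(\alpha)=\sum_m\cos(2m\alpha)/m^2=\pi^2/6-\pi|\alpha|+\alpha^2$. Then $b_2(\alpha_0)>0.69$, and the sum above is bounded below in each case.

- For $C_m=\varrho^m$, it exceeds $0.69-0.10$.
- For $C_m=\cos2m\alpha$ with $\alpha\le\alpha_0$, it equals $2b_2(\alpha_0)+\alpha^2>1.38$.
- For $C_m=\cos2m\alpha$ with $\alpha_0\le\alpha<1$, it equals $b_2(\alpha_0)+\alpha_0^2+b_2(\alpha)>0.80-0.50$.

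Each value exceeds $0.24$, so $\Delta_{\rm N}<\Delta_{\rm B}$. The case $\alpha=0$ gives $j<0$.

At $\eta=0$, one has $\int w\ell\,du\le-\pi^2/6+0.12$ and $Z\le2\ln2+1.442\pi$. These give $e^{-j}>1.29$.

Finally, $|Zw_m-\cos(2m\alpha_0)/m|\le0.118$. Thus $Zw_1>0.65$ and $Zw_2<0.62$, and Eq. (C1) gives $r>2/3$.

**Range II.** The weight $w$ drops by exactly $1$ at $u_0=\arcsin(2-\eta)$. Elsewhere it increases, by the monotonicity and convexity of $g$. Its total increases before and after $u_0$ are
$$I_1=g(2\eta-2)+1-2g(\eta),\qquad I_2=g(\eta-1)-g(2\eta-2)\le\frac2\pi\ln2<0.442 .$$
By convexity, $I_1$ decreases with $\eta$. Three AGM steps give
$$g(0.4)=1.9201,\quad g(1)=1.3729,\quad g(1.2)=1.2702,\quad g(1.5)=1.1488 .$$
Hence $I_1<0.38$ for $\eta\ge1.2$, and $I_1<0.076$ for $\eta\ge1.5$. Integration by parts gives $Zj=\int\Lambda\,dw$.

For $1.2\le\eta\le1.5$, we have $\pi/6\le u_0<0.928$ and $\Lambda(u_0)>0.354$. Since $\Lambda$ decreases beyond $u_0$,
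$$Zj\le0.508\,I_1-(1-I_2)\Lambda(u_0)<0.194-0.197<0 .$$

For $1.5\le\eta\le1.8$, we have $0.2<u_0\le\pi/6$ and $\Lambda(u_0)>0.38$. Since $\Lambda$ increases up to $u_0$,
$$Zj\le0.508\,I_2-(1-I_1)\Lambda(u_0)<0.23-0.35<0 .$$

For the moments, put $I=I_1+I_2$. Integration by parts gives $Zw_1\ge(\sin2u_0-I)/2$ and $Zw_2\le(2\sin2u_0+I)/4$. Also $Z\ge\pi/2+u_0$. Therefore
$$Z(1+8w_1-3w_2)\ge\frac\pi2+u_0+\frac52\sin2u_0-\frac{19}4I .$$
The right side exceeds $4.25-3.91$ in the first interval of $\eta$, and $2.74-2.47$ in the second. By Eq. (C1), $r>3/5$.
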